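# A short proof of the Bernstein presentation for all connected reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rostami and Vignéras proved that the Iwahori–Hecke algebra of any connected reductive group over a non-Archimedean local field has an Iwahori–Matsumoto presentation and a Bernstein presentation, and they determined its centre. We give a short direct proof of all three statements, starting from the affine Tits system. Unequal parameters, reducible root systems and torsion in the translation group need no separate treatment. No result about Hecke algebras is quoted.

## 1. Introduction

### Previous proofs

The first presentation is due to Iwahori and Matsumoto [IM] for split groups. For affine Hecke algebras of root data, the second presentation and the description of the centre are due to Bernstein, Zelevinsky and Lusztig [L2]. The split case is also treated in [HKP], and its centre in [Sa].

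For a general reductive group the translation group can have torsion, so [L2] does not apply directly. Rostami [R1] proved the general theorem by mapping onto one of Lusztig's algebras and lifting Lusztig's relations. To span the centre he used a separate theorem on conjugacy classes [R2]. Haines [Ha] obtained the centre from the theory of types. Boumasmoud [Bm] used the universal principal series together with Lusztig's commutation relation.

The simplest earlier route known to me is that of alcove walks. It is due to Ram [Ra] and Görtz [Gö], and was extended to all reductive groups, and to pro-$p$ Iwahori subgroups, by Vignéras [V1, V2] and Schmidt [Sc]. One attaches a signed product of generators to every gallery, and first proves that this product depends only on the endpoint.

### What is new

The theorem is not new; the contribution is a simpler proof. Write $\bar T_w$ for the normalized standard basis and $t_\mu$ for translation by $\mu$. We take
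$$E_w=\bar T_{t_\mu}^{-1}\,\bar T_{t_\mu w}\qquad(\mu\text{ sufficiently dominant})$$
as a *definition*. This simplifies three steps.

1. **No path-independence theorem is needed.** That theorem is the main ingredient of [Gö], where it is proved using Tits's word property and a check of signed braid relations. Here no word is chosen, so there is nothing of this kind to check. The additivity relation and the Bernstein basis follow at once (§4).
2. **The commutation relation comes from a single wall crossing.** We show that $E_{sw}E_w^{-1}$, plus an explicit sum, does not depend on $w$ (§5). This replaces the expansion of a reflected minimal gallery into folded walks, and it treats all translations and all parameters together.
3. **Central elements are read off from the same formula.** The finiteness of their support forces them into the commutative subalgebra (§6). This needs no Bruhat order, leading-term induction, localization or intertwining operator, and does not use [R2].

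Several ideas are borrowed. The $E_w$ turn out to be the Ram–Görtz elements, and their right multiplication rule is that of Lusztig's periodic module [L1]. Viewing walls from a distant alcove is in [Gö]. Lemma 2 is a one-step form of the telescoping argument of [Gö, Sc]. Proving linear independence by a dominant shift goes back to [L2]. The role of finite conjugacy classes in the centre appears in [V2].

## 2. Setting and statement

Let $\mathbf G$ be a connected reductive group over a non-Archimedean local field $F$, and let $A$ be a maximal split torus. Let $G$, $N$, $M$ be the groups of $F$-points of $\mathbf G$, of the normalizer of $A$, and of the centralizer of $A$. Let $G_1$ and $M_1$ be the kernels of the Kottwitz homomorphisms of $G$ and $M$. The images $\Omega_G=G/G_1$ and $\Omega_M=M/M_1$ are abelian.

We use elementary facts on root systems and Tits systems from [Bo], and the following standard structure theory, which underlies the statement of the theorem.

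**The apartment** [Ti, §1]. The group $N$ acts on $V=X_*(A)\otimes\mathbb R$ by affine maps that permute the walls. With a special point as origin, the walls are
$$H_{\beta,k}=\{v:\langle\beta,v\rangle=k\}\qquad(\beta\in\Sigma,\ k\in\mathbb Z)$$
for a reduced root system $\Sigma$. The group $M$ acts by translations, $M_1$ acts trivially, and taking linear parts identifies $N/M$ with the Weyl group of $\Sigma$.

Choose positive roots, and let $\mathfrak a$ be the alcove on which $0<\beta<1$ for all $\beta>0$. Let $S$ be the set of reflections in the walls of $\mathfrak a$, and write $H_r$ for the wall fixed by $r\in S$. The Iwahori subgroup $I$ is the pointwise fixer of $\mathfrak a$ in $G_1$.

**The Tits system** ([BT, 5.2.12] with [HR]; see [Ri, §1.1] for this formulation). We have $G=G_1N$ and $N\cap I=M_1$. The quadruple $(G_1,I,N\cap G_1,S)$ is a Tits system. Its Weyl group $W_a=(N\cap G_1)/M_1$ acts faithfully on $V$ as the affine Weyl group of $\Sigma$.

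### Notation and immediate consequences

Put $W=N/M_1$ and $\Lambda=\Omega_M$. We write $\Lambda$ additively, and write $t_\lambda$ when $\lambda$ is regarded as an element of $W$. Let $\Omega$ be the stabilizer of $\mathfrak a$ in $W$, and $W_0$ the stabilizer of $0$ in $W_a$. The normal subgroup $W_a$ is simply transitive on alcoves, and $W_0$ maps isomorphically onto $N/M$. Hence
$$W=W_a\rtimes\Omega=\Lambda\rtimes W_0,\qquad \Omega\cong\Omega_G .$$

The length $\ell(w)$ is the number of walls separating $\mathfrak a$ from $w\mathfrak a$. It extends the Coxeter length of $W_a$ and is unchanged by multiplication by $\Omega$ on either side. Representatives of $\Omega$ normalize $I$, so the basic properties of the Tits system extend to $G$. For $r\in S$ and $w\in W$,
$$G=\bigsqcup_{x\in W}IxI,\qquad I\cup IrI\text{ is a group},\qquad IrIwI=IrwI\ \text{ if }\ell(rw)>\ell(w).\tag{1}$$

In [R1] the Iwahori–Weyl group is defined as in [HR, Remark 9]. That group has a natural homomorphism to $W$. This is an isomorphism because both groups index $I\backslash G/I$, by [HR, Proposition 8 and Remark 9] and (1).

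Since $t_\lambda$ permutes the walls, the value $\langle\beta,\lambda\rangle$ of a root on its translation vector is an integer. A coroot $\beta^\vee$ is regarded as the unique element of $\Lambda\cap W_a$ that translates by $\beta^\vee$. For $w\in W$ and $r\in S$,
$$wH_r=H_{\beta,k}\quad\Longrightarrow\quad wrw^{-1}=t_{k\beta^\vee}s_\beta ,\tag{2}$$
because both elements lie in $W_a$ and act as the same reflection. Taking $w=t_\lambda$ and $r=s_\alpha$, with $\alpha$ a simple root, gives
$$s_\alpha\lambda=\lambda-\langle\alpha,\lambda\rangle\alpha^\vee\quad\text{in }\Lambda ,\tag{3}$$
whether or not $\Lambda$ has torsion.

### The theorem

Let $\mathcal H=C_c(I\backslash G/I,\mathbb C)$, with convolution normalized by $\operatorname{vol}(I)=1$. Let $T_w$ be the characteristic function of $IwI$. By (1) the $T_w$ form a basis, and $T_1=1$. Put
$$q_w=[IwI:I],\qquad \bar T_w=q_w^{-1/2}T_w .$$
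Call $\lambda\in\Lambda$ *dominant* if $\langle\beta,\lambda\rangle\ge0$ for all $\beta>0$.

For a simple root $\alpha$ and $s=s_\alpha$, define $\tilde s$ as in [L2, 2.4]. If $\langle\alpha,\Lambda\rangle$ contains an odd integer, put $\tilde s=s$. Otherwise $\tilde s\in S$ is the reflection in $H_{\gamma,1}$, where $\gamma$ is the highest root of the component of $\alpha$. (In that case $s$ and $\tilde s$ are the end nodes of a diagram of type $\tilde C$; we do not need this.) Put
$$q_j(s)=\begin{cases}q_s-1&j\text{ even},\\[2pt] q_s^{1/2}\big(q_{\tilde s}^{1/2}-q_{\tilde s}^{-1/2}\big)&j\text{ odd}.\end{cases}$$
Sums are oriented: $\sum_{j=a}^{b-1}$ means $-\sum_{j=b}^{a-1}$ if $b<a$, and $0$ if $b=a$. The formula in [R1] must be read in this way when $\langle\alpha,\lambda\rangle<0$.

**Theorem.**

**(A)** *The multiplication of $\mathcal H$ is determined by the relations*
$$T_xT_y=T_{xy}\quad\text{if }\ell(xy)=\ell(x)+\ell(y),$$
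$$T_r^2=(q_r-1)T_r+q_r\quad(r\in S),$$
$$T_wT_\tau=T_{w\tau}=T_\tau T_{\tau^{-1}w\tau}\quad(w\in W,\ \tau\in\Omega).$$

**(B)** *For $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ dominant, the element $\Theta_\lambda=\bar T_{t_{\lambda_1}}\bar T_{t_{\lambda_2}}^{-1}$ depends only on $\lambda$. The products $\Theta_\lambda T_u$, for $\lambda\in\Lambda$ and $u\in W_0$, form a basis of $\mathcal H$. For $\lambda,\mu\in\Lambda$ and $s=s_\alpha$ with $\alpha$ simple,*
$$\Theta_\lambda\Theta_\mu=\Theta_{\lambda+\mu},\qquad T_s\Theta_\lambda=\Theta_{s\lambda}T_s+\sum_{j=0}^{\langle\alpha,\lambda\rangle-1}q_j(s)\,\Theta_{\lambda-j\alpha^\vee}.$$
*Together with the relations (A) for $W_0$, these determine the multiplication.*

**(C)** *The sums $z_{\mathcal O}=\sum_{\lambda\in\mathcal O}\Theta_\lambda$, where $\mathcal O$ runs over the $W_0$-orbits in $\Lambda$, form a basis of the centre of $\mathcal H$.*

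## 3. The Iwahori–Matsumoto presentation

Let $r\in S$. The element $e=1+T_r$ is the characteristic function of the group $P=I\cup IrI$, whose volume is $1+q_r$. Thus $e^2=(1+q_r)e$, which is the quadratic relation.

If $\ell(rw)>\ell(w)$, then (1) gives $T_rT_w=aT_{rw}$ for some scalar $a$. The function $eT_w=T_w+aT_{rw}$ is left $P$-invariant, so it has the same value at $w$ and at $rw$. Hence $a=1$.

For $\tau\in\Omega$ we have $I\tau I=\tau I$. So left convolution by $T_\tau$ is left translation, and $T_\tau T_w=T_{\tau w}$. Writing $x=r_1\cdots r_{\ell(x)}\tau$ now gives the first relation of (A). The third is a special case of the first.

If $\ell(rw)<\ell(w)$, the relations give
$$T_rT_w=T_r^2T_{rw}=(q_r-1)T_w+q_rT_{rw}.$$
They therefore determine left multiplication by the generators $T_r$ and $T_\tau$. This proves (A). ∎

Integration over $G$ is an algebra homomorphism that sends $T_w$ to $q_w$. Hence $q_{xy}=q_xq_y$ and $\bar T_{xy}=\bar T_x\bar T_y$ when lengths add. It follows that every $\bar T_w$ is invertible, and that
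$$\bar T_r-\bar T_r^{-1}=q_r^{1/2}-q_r^{-1/2},\qquad \bar T_{wr}=\bar T_w\bar T_r^{\,\ell(wr)-\ell(w)},\qquad \bar T_{w\tau}=\bar T_w\bar T_\tau .\tag{4}$$

Every wall has the form $wH_r$, and we put $q(wH_r)=q_r$. To see that this is well defined, suppose that $xH_r=H_{r'}$. Then $xr=r'x$ by (2). So $q_xq_r^d=q_{xr}=q_{r'}^dq_x$, where $d=\ell(xr)-\ell(x)=\pm1$, and thus $q_r=q_{r'}$. By construction, $q$ is a $W$-invariant function on walls.

## 4. The Bernstein basis

"For $\mu\gg0$" means "for all $\mu\in\Lambda$ such that $\langle\beta,\mu\rangle$ is sufficiently large for every $\beta>0$". Large multiples of the sum $\delta$ of the positive coroots qualify.

For $w\in W$ and $r\in S$, exactly one wall separates $w\mathfrak a$ from $wr\mathfrak a$, namely $wH_r$. Write it as $H_{\beta,k}$ with $\beta>0$. Put $\varepsilon(w,r)=1$ if $\beta<k$ on $w\mathfrak a$, and $\varepsilon(w,r)=-1$ otherwise.

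**Lemma 1.** *For each $w\in W$, the unit $\bar T_{t_\mu}^{-1}\bar T_{t_\mu w}$ is independent of $\mu\gg0$. Call it $E_w$. The $E_w$ form a basis of $\mathcal H$, and*
$$E_1=1,\qquad E_{wr}=E_w\bar T_r^{\,\varepsilon(w,r)},\qquad E_{w\tau}=E_w\bar T_\tau\qquad(r\in S,\ \tau\in\Omega),\tag{5}$$
$$E_{t_\lambda w}=E_{t_\lambda}E_w\qquad(\lambda\in\Lambda).\tag{6}$$

*Proof.* The wall between $t_\mu w\mathfrak a$ and $t_\mu wr\mathfrak a$ is $H_{\beta,k+\langle\beta,\mu\rangle}$. For $\mu\gg0$, the alcove $\mathfrak a$ lies on the side of this wall where $\beta$ is smaller. Hence $\ell(t_\mu wr)-\ell(t_\mu w)=\varepsilon(w,r)$, and (4) gives
$$\bar T_{t_\mu wr}=\bar T_{t_\mu w}\bar T_r^{\,\varepsilon(w,r)},\qquad \bar T_{t_\mu w\tau}=\bar T_{t_\mu w}\bar T_\tau .$$
So independence of $\mu$, which is trivial for $w=1$, passes from $w$ to $wr$ and to $w\tau$. It therefore holds for all $w$, and (5) follows.

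Equation (6) is the identity
$$\bar T_{t_\mu}^{-1}\bar T_{t_{\mu+\lambda}w}=\big(\bar T_{t_\mu}^{-1}\bar T_{t_{\mu+\lambda}}\big)\big(\bar T_{t_{\mu+\lambda}}^{-1}\bar T_{t_{\mu+\lambda}w}\big).$$

Given finitely many $E_w$, left multiplication by $\bar T_{t_\mu}$ with $\mu\gg0$ sends them to distinct basis elements $\bar T_{t_\mu w}$. So the $E_w$ are linearly independent. By (5) and the first equation of (4), their span is a right ideal containing $1$. So they span $\mathcal H$. ∎

For dominant $\lambda$, counting walls gives $\ell(t_\lambda)=\sum_{\beta>0}\langle\beta,\lambda\rangle$. Lengths of dominant translations therefore add, and so $E_{t_\lambda}=\bar T_{t_\lambda}$ for dominant $\lambda$. By (6), the map $\lambda\mapsto E_{t_\lambda}$ is a homomorphism. Hence $\Theta_\lambda$ is well defined and equals $E_{t_\lambda}$ for every $\lambda$, and
$$\Theta_\lambda\Theta_\mu=\Theta_{\lambda+\mu},\qquad E_{t_\lambda w}=\Theta_\lambda E_w .\tag{7}$$

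Let $\mathcal H_0$ be the subalgebra spanned by the $T_u$ with $u\in W_0$. By (4) and (5), the $E_u$ with $u\in W_0$ span a right ideal of $\mathcal H_0$ containing $1$, so they span $\mathcal H_0$. Lemma 1 and (7) now give $\mathcal H=\bigoplus_\lambda\Theta_\lambda\mathcal H_0$. As each $\Theta_\lambda$ is a unit, the $\Theta_\lambda T_u$ form a basis.

## 5. The commutation relation

Fix a simple root $\alpha$ and put $s=s_\alpha$. Let
$$c_j=q(H_{\alpha,j})^{1/2}-q(H_{\alpha,j})^{-1/2},$$
and let $m(w)$ be the integer such that $m(w)-1<\alpha<m(w)$ on $w\mathfrak a$.

**Lemma 2.** *The element*
$$C(w)=E_{sw}E_w^{-1}+\sum_{j=0}^{m(w)-1}c_j\,\Theta_{-j\alpha^\vee}$$
*does not depend on $w\in W$.*

*Proof.* By (5), $C(w\tau)=C(w)$ for $\tau\in\Omega$. It remains to compare $w$ and $wr$ for $r\in S$. Write $wH_r=H_{\beta,k}$ with $\beta>0$. Exchanging $w$ and $wr$ if necessary, assume that $\beta<k$ on $w\mathfrak a$. Then $E_{wr}=E_w\bar T_r$. Moreover $swH_r=H_{s\beta,k}$, and $s\beta<k$ on $sw\mathfrak a$.

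If $\beta\ne\alpha$, then $s\beta$ is a positive root, so $E_{swr}=E_{sw}\bar T_r$. Also $m(wr)=m(w)$. Neither term of $C$ changes.

If $\beta=\alpha$, then $s\beta$ is a negative root, so $E_{sw}=E_{swr}\bar T_r$. By (2) we have $swr=t_{-k\alpha^\vee}w$. Hence, by (4) and (7),
$$E_{sw}E_w^{-1}-E_{swr}E_{wr}^{-1}=E_{swr}\big(\bar T_r-\bar T_r^{-1}\big)E_w^{-1}=c_k\,\Theta_{-k\alpha^\vee}.$$
Since $m(w)=k$ and $m(wr)=k+1$, this is exactly the term that the sum gains. ∎

Let $n=\langle\alpha,\lambda\rangle$. We have $m(s)=0$ and $m(t_\lambda s)=n$, and $E_s=\bar T_s^{-1}$ by (5). So the equation $C(s)=C(t_\lambda s)$ reads
$$\bar T_s=\Theta_{s\lambda}\bar T_s\Theta_{-\lambda}+\sum_{j=0}^{n-1}c_j\,\Theta_{-j\alpha^\vee}.$$
Multiplying on the right by $\Theta_\lambda$ gives
$$D_s(\lambda):=\bar T_s\Theta_\lambda-\Theta_{s\lambda}\bar T_s=\sum_{j=0}^{n-1}c_j\,\Theta_{\lambda-j\alpha^\vee}.\tag{8}$$

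This is the commutation relation of (B), once we check that $q_s^{1/2}c_j=q_j(s)$. The invariance of $q$ under translations gives
$$q(H_{\alpha,j+\langle\alpha,\lambda\rangle})=q(H_{\alpha,j})\qquad(\lambda\in\Lambda).\tag{9}$$
Taking $\lambda=\alpha^\vee$ shows that only the parity of $j$ matters. Since $q(H_{\alpha,0})=q_s$, it remains to show that $q(H_{\alpha,1})=q_{\tilde s}$.

If $\langle\alpha,\Lambda\rangle$ contains an odd integer, this follows from (9). Otherwise, let $\gamma$ be the highest root of the component of $\alpha$. By irreducibility, some $W_0$-conjugate $\beta$ of $\gamma$ has $\langle\alpha,\beta^\vee\rangle>0$. This integer is even, and it would be $1$ if $\beta\neq\alpha$ [Bo, VI, §1, Proposition 25]. So $\beta=\alpha$. Thus $H_{\alpha,1}$ is conjugate to $H_{\gamma,1}=H_{\tilde s}$, as required.

Finally, the relations of (B) allow every $\Theta$ in a product to be moved to the left. Together with the relations of $\mathcal H_0$, they therefore express any product in the basis $\Theta_\lambda T_u$. This proves (B). ∎

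## 6. The centre

**The orbit sums are central.** Keep the notation of §5. By (3) and (9), we have $s\lambda=\lambda-n\alpha^\vee$ and $c_{j+n}=c_j$. Hence
$$D_s(s\lambda)=\sum_{j=0}^{-n-1}c_j\,\Theta_{\lambda-(j+n)\alpha^\vee}=\sum_{i=n}^{-1}c_i\,\Theta_{\lambda-i\alpha^\vee}=-D_s(\lambda).$$
If $s\lambda=\lambda$, then $n=0$ and $D_s(\lambda)=0$. Therefore
$$\bar T_sz_{\mathcal O}-z_{\mathcal O}\bar T_s=\sum_{\lambda\in\mathcal O}D_s(\lambda)=0 .$$
Since $z_{\mathcal O}$ also commutes with every $\Theta_\mu$, it is central. The $z_{\mathcal O}$ are linearly independent because the $\Theta_\lambda$ are.

**They span the centre.** For every $h\in\mathcal H$ there is a finite set $X\subset W$ such that
$$hT_y\in\operatorname{span}\{T_{xy}:x\in X\}\qquad\text{for all }y\in W .$$
Indeed, $X=\{1,r\}$ works for $T_r$, the set $X=\{\tau\}$ works for $T_\tau$, and the property is preserved by linear combinations and products.

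Let $z=\sum_w a_wE_w$ be central, and choose such a set $X$ for $z$. For $\mu\gg0$, the definition of $E_w$ gives
$$z\,\bar T_{t_\mu}=\bar T_{t_\mu}z=\sum_w a_w\bar T_{t_\mu w}.$$
Suppose that $a_w\neq0$, and write $w=t_\lambda u$ with $u\in W_0$. Then
$$t_{\mu-u\mu}\,w=t_\mu wt_{-\mu}\in X\qquad\text{for all }\mu\gg0 .$$
Take $\mu=k\delta$ with $k\to\infty$. Since $X$ is finite, $u$ fixes the image of $\delta$ in $V$. That image lies in the open dominant chamber, so $u=1$.

Thus $z=\sum_\lambda a_\lambda\Theta_\lambda$. For every simple reflection $s\in W_0$,
$$0=\bar T_sz-z\bar T_s=\sum_\lambda(a_{s\lambda}-a_\lambda)\,\Theta_\lambda\bar T_s+\sum_\lambda a_\lambda D_s(\lambda).$$
By (8), the last sum is a linear combination of the $\Theta_\mu$. Comparing coefficients in the basis of (B) gives $a_{s\lambda}=a_\lambda$. So $z$ is a linear combination of the $z_{\mathcal O}$. This proves (C). ∎
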